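\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{A Simple Rule for Packing a Knapsack of Unknown Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a knapsack of hidden capacity that is filled by trying items one
at a time and keeping those that fit. Disser, Klimm, Megow, and Stiller proved
that the items can be ordered, in time $O(n\log n)$, so that at least half of
the optimum value is packed for every capacity, and that this is best
possible. We give a short proof. The order comes from a single rule: among the
remaining items, take the least dense one that is worth at least as much as
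all denser ones together.
\end{abstract}

\section{Introduction}

In the \emph{oblivious knapsack problem}, we know the sizes and values of $n$
items, but not the capacity of the knapsack. Items are tried one after
another. An item that fits stays in the knapsack for good, and an item that
does not fit is skipped. The aim is to come close to the optimum value,
whatever the capacity turns out to be.

The main theorem of Disser, Klimm, Megow, and Stiller~\cite{DKMS} says that
one fixed order of the items comes within a factor of~$2$ for all capacities.
Their algorithm determines the \emph{swap items}, which beat the greedy
packing for some capacity. It then builds the order by inserting the items by
size, with different rules for swap items and other items. Four lemmas on the
densities, sizes, and values along this order lead up to the proof of the
theorem.

We show that the last of these lemmas can serve as the algorithm. It states
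that every item is worth at least as much as all denser items after it. We
build the order from the front and always choose the \emph{least dense} item
that this condition permits. The condition then holds by construction.
Moreover, the rule is recursive, so induction disposes of a first item that is
too large for the knapsack. Swap items, the order by size, and the proofs of
all four lemmas are no longer needed.

The rest of the result becomes simpler as well. One static binary tree gives
the running time $O(n\log n)$, where~\cite{DKMS} maintains a list of search
trees and a further search tree on a sublist, and the matching lower bound
takes a few lines. Finally, we add a short analysis of the original algorithm
of~\cite{DKMS}, so that the theorem is also recovered for the very order for
which it was stated. The separate results of~\cite{DKMS} on unit densities and
on hardness are not treated here.

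\subsection*{Related work}

The closest work is that of Disser et al.~\cite{DKMS}, and several of our
ingredients are theirs. Condition~\eqref{eq:star} below is their Lemma~6, and
our Lemma~\ref{lem:prefix} is in essence the second half of the proof of their
Theorem~2. They also characterize swap items as those worth more than all
smaller, denser items together; our test has ``remaining'' in place of
``smaller''. Our lower bound is a variant of their construction with Fibonacci
numbers. What is new is the selection rule and its inductive analysis.

Megow and Mestre~\cite{MM} consider the model in which packing ends at the
first item that does not fit, where no constant factor is possible. Navarra
and Pinotti~\cite{NP} obtain the factor~$2$ under the assumption that every
item fits into the empty knapsack.

For submodular objectives, Kawase et al.~\cite{KSF} give adaptive and
randomized policies with larger constant factors. Klimm and Knaack~\cite{KK}
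give a policy whose factor depends on the curvature and equals~$2$ for
additive values, but this policy adapts to the observations made while
packing. M\"unch et al.~\cite{MRV} construct fixed orders for capacities that
are at least the size of the largest item. For a fixed order and unrestricted
capacities, we know of no earlier proof of the factor~$2$ other than that
of~\cite{DKMS}.

\section{Preliminaries}

An instance is a set $\I$ of $n$ items with values $v(i)\geq0$ and sizes
$l(i)>0$. Both functions extend to sets by summation. The \emph{density} of an
item is $d(i)=v(i)/l(i)$. We number the items $1,\dots,n$ so that
$d(1)\geq\dots\geq d(n)$, with ties resolved arbitrarily, and call $j$
\emph{denser} than $i$ if $j<i$. Subsets of $\I$ inherit this order.

A \emph{policy} chooses the next item to try from the outcomes of the earlier
attempts. A \emph{universal} policy ignores these outcomes, and is thus a
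permutation $\Pi=(\Pi_1,\dots,\Pi_n)$ of~$\I$. Its packing $\Pi(C)$ for a
capacity $C\geq0$ arises by scanning $\Pi$ and taking each item that fits into
the space still free. Let $\OPT(\I,C)$ be a most valuable subset of $\I$ of
size at most $C$. A policy is \emph{$\alpha$-robust} if, for every $C$, it
packs a value of at least $v(\OPT(\I,C))/\alpha$. Running times count
arithmetic operations and comparisons.

\section{Solving the Problem with a Single Rule}\label{sec:rule}

In this section, we construct a $2$-robust universal policy, show how to
compute it quickly, and prove that the factor cannot be improved.

We begin with the classical greedy bound on the optimum. If $l(\I)>C$, the
\emph{critical item} is the least $s$ with $l(\{1,\dots,s\})>C$, and the
\emph{greedy set} is $P=\{1,\dots,s-1\}$. Thus $l(P)\leq C$. We do not assume
that $s$ fits into the empty knapsack.

\begin{lemma}[cf.~\cite{KV}]\label{lem:greedy}
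If $l(\I)>C$, then $v(\OPT(\I,C))\leq v(P)+v(s)$.
\end{lemma}

\begin{proof}
Let $S=\OPT(\I,C)$ and $T=P\cup\{s\}$. From $l(S)<l(T)$ and the density order
we get
$v(S\setminus T)\leq d(s)\,l(S\setminus T)\leq d(s)\,l(T\setminus S)\leq
v(T\setminus S)$.
\end{proof}

We now describe the algorithm. Call an item $i$ of a set $R\subseteq\I$
\emph{dominant in $R$} if
\[
v(i)\geq v(\{j\in R\mid j<i\}).
\]
The densest item of $R$ is always dominant. The algorithm \textsc{Dominant}
(Algorithm~\ref{alg:dominant}) repeatedly takes the least dense item that is
dominant among the remaining ones.

\begin{algorithm}[ht]
  \DontPrintSemicolon
  \caption{\textsc{Dominant}($\I$)}\label{alg:dominant}
  \KwIn{items $\I$, numbered by non-increasing density}
  \KwOut{permutation $\Pi$ of $\I$}
  $R\leftarrow\I$\;
  \For{$r\leftarrow1,\dots,n$}{
    $\Pi_r\leftarrow\max\{i\in R\mid i\text{ is dominant in }R\}$\;
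    $R\leftarrow R\setminus\{\Pi_r\}$\;
  }
  \Return $\Pi$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
For every instance, the permutation returned by \textsc{Dominant} is a
$2$-robust universal policy.
\end{theorem}

Since each item is dominant when it is chosen, the output has the following
property:
\begin{equation}\label{eq:star}
\text{every item is worth at least as much as all denser items after it
together.}\tag{$*$}
\end{equation}
This alone secures the value of the greedy set.

\begin{lemma}\label{lem:prefix}
If $l(\I)>C$ and a permutation $\Pi$ of $\I$ satisfies~\eqref{eq:star}, then
$v(\Pi(C))\geq v(P)$.
\end{lemma}

\begin{proof}
Until an item outside $P$ is packed, every item of $P$ that is tried fits.
Hence, either all of $P$ is packed, or there is a first packed item
$i\notin P$. In the latter case, the items of $P$ before $i$ are packed. Those
after $i$ are denser than $i$, so by~\eqref{eq:star} their total value is at
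most~$v(i)$.
\end{proof}

It remains to secure the value of the critical item.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We fix $C$ and use induction on $n$. If $l(\I)\leq C$, in particular if $n=0$,
everything is packed. Otherwise, let $k=\Pi_1$ be the least dense item that is
dominant in~$\I$.

If $l(k)>C$, then $k$ belongs to no feasible packing, and
$(\Pi_2,\dots,\Pi_n)$ is the output for $\I\setminus\{k\}$. The claim follows
by induction.

If $l(k)\leq C$, then $k$ is packed. For $s\leq k$, we have $v(s)\leq v(k)$
because $k$ is dominant. For $s>k$, we have $v(s)<v(P)$ because $s$ is not
dominant. With Lemma~\ref{lem:prefix}, both $v(P)$ and $v(s)$ are therefore at
most $v(\Pi(C))$, and Lemma~\ref{lem:greedy} gives
$v(\OPT(\I,C))\leq2\,v(\Pi(C))$.
\end{proof}

Scanning $R$ once per iteration takes time $O(n^2)$ in total. A binary tree
speeds this up.

\begin{theorem}\label{thm:time}
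The output of \textsc{Dominant} can be computed in time $O(n\log n)$.
\end{theorem}

\begin{proof}
Sort the items by density and make them, from left to right, the leaves of a
fixed binary tree of depth $O(\log n)$. Let $R_x$ be the set of items of $R$
in the subtree of a node $x$. At $x$ we store
\[
V_x=v(R_x)\qquad\text{and}\qquad
M_x=\max_{i\in R_x}\bigl(v(i)-v(\{j\in R_x\mid j<i\})\bigr),
\]
where $\max\emptyset=-\infty$. If $x$ has left child $y$ and right child $z$,
then $V_x=V_y+V_z$ and $M_x=\max\{M_y,M_z-V_y\}$. So the tree is set up in
time $O(n)$, and updated in time $O(\log n)$ when an item leaves $R$.

The set $R_x$ contains an item that is dominant in $R$ exactly if $M_x\geq a$,
where $a$ is the total value of the items of $R$ to the left of the subtree of
$x$. To find the rightmost dominant item, start at the root with $a=0$. If
$M_z\geq a+V_y$, add $V_y$ to $a$ and go to the right child $z$; otherwise go
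to the left child $y$. This reaches the item in $O(\log n)$ steps.
\end{proof}

We conclude the section with the lower bound, which also applies to policies
that are not universal.

\begin{theorem}\label{thm:lower}
For every $\alpha<2$, some instance has no $\alpha$-robust policy.
\end{theorem}

\begin{proof}
Let $m\geq1$. For each $t\in\{0,\dots,m\}$, take two items of \emph{type $t$},
with size $2^m+2^t$ and value $m+t$. Suppose that a policy starts with an item
of type $t$, and let $C=2^{m+1}+2^t$. This item fits and leaves space $2^m$,
which is too little for any other item. The policy thus packs the value $m+t$.
If $t=0$, an item of type $m$ fits into capacity $C$ and is worth $2m$. If
$t\geq1$, the two items of type $t-1$ fit together and are worth $2(m+t-1)$.
In both cases the optimum is larger by a factor of at least $2-2/(m+1)$, which
exceeds $\alpha$ for large $m$.
\end{proof}

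\section{The Original Algorithm}\label{sec:original}

Theorem~2 of~\cite{DKMS} is phrased for a particular algorithm,
\textsc{Universal}. In this section, on which nothing above depends, we derive
that statement from the same two lemmas.

Let $\I_C=\{i\in\I\mid l(i)\leq C\}$. An item is a \emph{swap item} if, for
some capacity $C$, it is the critical item of the instance $\I_C$ and is worth
more than the greedy set of that instance. \textsc{Universal} inserts the
items into an initially empty sequence in order of non-decreasing size. A swap
item goes to the front. Any other item goes directly before the first less
dense item, or to the end if there is none.

\begin{theorem}[\cite{DKMS}]
For every instance, the permutation returned by \textsc{Universal} is
$2$-robust.
\end{theorem}

\begin{proof}
We claim that inserting an item $x$ preserves~\eqref{eq:star} and does not
lower the value of the first item of the sequence. All items before $x$ are
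denser than $x$, so \eqref{eq:star} has to be checked only for $x$ itself. If
$x$ goes to the end, there is nothing to show. Otherwise, let $y$ be its
successor. It suffices to prove \eqref{eq:star} for $x$ and $v(x)\geq v(y)$.
As $l(x)\geq l(y)$, this inequality is clear if $x$ is denser than $y$.

\emph{First case:} $x$ is a swap item, for a capacity $C'\geq l(x)$. All
denser items inserted so far lie in the greedy set of $\I_{C'}$, so together
they are worth less than $x$. This gives~\eqref{eq:star}, and it gives
$v(x)\geq v(y)$ if $y$ is denser than $x$.

\emph{Second case:} $x$ is not a swap item. Then $x$ is denser than $y$. The
items after $x$ that are denser than $x$ come after $y$ and are denser than
$y$, so their total value is at most $v(y)\leq v(x)$. This proves the claim.

Now fix $C$. Items outside $\I_C$ are inserted last and are never packed, so
it suffices to consider the sequence $\Pi$ obtained once $\I_C$ has been
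inserted. If $l(\I_C)\leq C$, its packing is optimal. Otherwise, let $P$ and
$s$ be the greedy set and the critical item of $\I_C$. By
Lemma~\ref{lem:prefix}, $v(\Pi(C))\geq v(P)$. If $v(s)>v(P)$, then $s$ is a
swap item and was once at the front, so $v(\Pi(C))\geq v(\Pi_1)\geq v(s)$.
Thus $v(\Pi(C))\geq\max\{v(P),v(s)\}$, and Lemma~\ref{lem:greedy}, applied to
$\I_C$, completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DKMS}
Y.~Disser, M.~Klimm, N.~Megow, and S.~Stiller.
Packing a knapsack of unknown capacity.
\emph{SIAM J. Discrete Math.}, 31(3):1477--1497, 2017.
Statement numbers refer to the preprint arXiv:1307.2806, 2013.

\bibitem{KSF}
Y.~Kawase, H.~Sumita, and T.~Fukunaga.
Submodular maximization with uncertain knapsack capacity.
\emph{SIAM J. Discrete Math.}, 2019. arXiv:1803.02565.

\bibitem{KK}
M.~Klimm and M.~Knaack.
Maximizing a submodular function with bounded curvature under an unknown
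knapsack constraint. arXiv:2209.09668, 2022.

\bibitem{KV}
B.~Korte and J.~Vygen.
\emph{Combinatorial Optimization: Theory and Algorithms}.
Springer, 2nd edition, 2002.

\bibitem{MM}
N.~Megow and J.~Mestre.
Instance-sensitive robustness guarantees for sequencing with unknown packing
and covering constraints. In \emph{Proc. ITCS}, 2013.

\bibitem{MRV}
S.~M\"unch, S.~Raach, and S.~de~Vries.
Maximizing a monotone submodular function under an unknown knapsack capacity.
Preprint, Optimization Online, 2024.

\bibitem{NP}
A.~Navarra and C.~M. Pinotti.
Online knapsack of unknown capacity: How to optimize energy consumption in
smartphones. \emph{Theoret. Comput. Sci.}, 2017.

\end{thebibliography}

\end{document}
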